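\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\pr}{pr}
\newcommand{\s}{\sigma}
\newcommand{\q}{\mathbf q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\JJ}{\mathbb J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\fc}{\mathfrak c}

\begin{document}

\title[On the $\s$-conjugacy classes of Kac--Moody groups]
{On the $\s$-conjugacy classes of Kac--Moody groups}
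\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Frobenius-twisted conjugacy classes of a complete split
Kac--Moody group $G$ and describe their closures. For every $w$ in the Weyl
group and every $b \in G$, we decide whether the Deligne--Lusztig variety
$X_w(b)$ is nonempty, compute its dimension, and count its top-dimensional
components up to the action of the twisted centralizer of $b$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field containing $\FF_q$. Let $G$ be a
complete split Kac--Moody group over $k$, with Borel subgroup $B$, Weyl group
$W$ and Frobenius map $\s$. Write $[b]=\{g^{-1} b \s(g); g \in G\}$ for the
$\s$-conjugacy class of $b$, and $B(G)$ for the set of these classes. The
Deligne--Lusztig variety attached to $w \in W$ and $b \in G$ is
$$X_w(b)=\{gB \in G/B;\ g^{-1} b \s(g) \in B \dot w B\}.$$
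The group $\JJ_b=\{g \in G; g^{-1} b \s(g)=b\}$ acts on it.

In finite type, $B(G)$ is a point and $X_w(b)$ has dimension $\ell(w)$
\cite{DL}. For loop groups, $B(G)$ was determined by Kottwitz \cite{Ko1},
\cite{Ko2}. He \cite{He2} matched it with the straight conjugacy classes of
$W$ and expressed $\dim X_w(b)$ through class polynomials. Recently He and
Schremmer \cite{HS} showed that class polynomials are well defined for every
split Kac--Moody group, and obtained the dimension formula for $b=1$. We treat
all $b$.

An element $x \in W$ is {\it straight} if $\ell(x^n)=n \ell(x)$ for all
$n \ge 0$, and a conjugacy class is straight if it contains such an element.
For a conjugacy class $\cO$ of $W$, let $\ell(\cO)$ be the least length of its
elements and $f_{w, \cO} \in \ZZ[\q]$ be the class polynomial (\S\ref{hecke}).
The elements $\dot v$ with $v \in \cO$ lie in a single $\s$-conjugacy class
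$[\cO]$ (Corollary \ref{torus}). Put
$$F_{w, b}=\sum_{[\cO]=[b]} \q^{\ell(\cO)} f_{w, \cO}.$$

\begin{thm}\label{main}
(1) The map $\bx \mapsto [\bx]$ is a bijection from the set of straight
conjugacy classes of $W$ to $B(G)$. We write $\ell(b)=\ell(\bx)$ if
$[b]=[\bx]$.

(2) The variety $X_w(b)$ is nonempty if and only if $F_{w, b} \neq 0$. In this
case $$\dim X_w(b)=\deg F_{w, b}-\ell(b),$$
and the number of $\JJ_b$-orbits of top-dimensional components of $X_w(b)$ is
the leading coefficient of $F_{w, b}$.
\end{thm}

For $b=1$, the dimension formula is \cite[Theorem C]{HS}. The minimal
Kac--Moody group is a subgroup of $G$ with the same flag variety, so the
formula also applies to its elements.

The second theorem gives Mazur's inequality with its converse, and the closure
relations among $\s$-conjugacy classes. Here $w^{*n}$ denotes the $n$-th
Demazure power of $w$.

\begin{thm}\label{main2}
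(1) The class $[b]$ meets the closure of $B \dot w B$ if and only if
$[b]=[\dot y]$ for some straight element $y \le w$.

(2) If $x$ is straight, then the closure of $[\dot x]$ is the union of the
classes $[\dot y]$ with $y \le x$ straight.

(3) Among the classes meeting $B \dot w B$ there is a unique one, $[b_w]$,
whose closure contains all the others. It meets $B \dot w B$ in a dense open
subset, and
$$\ell(b_w)=\lim_{n \to \infty} \frac{\ell(w^{*n})}{n}.$$
If $X_w(b) \neq \emptyset$, then $\dim X_w(b) \le \ell(w)-\ell(b)$, with
equality exactly when $[b]=[b_w]$.
\end{thm}

For loop groups, the count of components is due to He, Zhou and Zhu \cite{HZZ}.
The counterpart of Theorem \ref{main2} is the work of Rapoport and Richartz
\cite{RR}, Viehmann \cite{Vi1}, \cite{Vi2} and He \cite{He3}, \cite{He4}. We
know of no earlier result in indefinite type for $[b] \neq [1]$.

\medskip

As in \cite{He2}, Deligne--Lusztig reduction brings everything down to straight
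elements. At that point the proofs for loop groups use the Newton point and the
fact that $\JJ_b$ is a locally profinite group. In indefinite type, $W$ has no
translation lattice in which to define a Newton point, and $\JJ_b \cap B$ need
not be profinite (Example \ref{ex2}). We separate the classes by a retraction
of the building instead. We prove that $X_x(\dot x)$ is discrete for straight
$x$ by observing that the class of a complete curve in it would be an integral
eigenvector of $x^{-1}$ with eigenvalue $q$.

Section 1 fixes the notation and lists the results that we quote. In section 2,
we show that the straight classes below a given element have a largest member.
The straight case is settled in section 3. We reduce to it in section 4, which
proves Theorem \ref{main}, and we prove Theorem \ref{main2} in section 5. The
Appendix contains the proof of a normal form for cyclic shifts.

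\section{Preliminaries}

\subsection{}\label{cox}
Fix a Kac--Moody root datum
$(X^*, X_*, (\alpha_s)_{s \in S}, (\alpha_s^\vee)_{s \in S})$ with $S$ finite.
We assume that the simple roots, and also the simple coroots, are linearly
independent. Every generalized Cartan matrix has such a root datum. Let
$(W, S)$ be the Weyl group, $\le$ the Bruhat order, and $\Delta_+$ the set of
positive roots, real and imaginary. A subset $K \subseteq S$ is {\it spherical}
if $W_K$ is finite. Then $w_K$ denotes the longest element of $W_K$. We write
${}^K W$ for the set of minimal representatives of $W_K \backslash W$.

The limit $\lim \ell(w^n)/n$ is invariant under conjugation. By subadditivity
it equals $\inf \ell(w^n)/n$, so it equals $\ell(w)$ exactly when $w$ is
straight. Hence

(a) {\it a straight element has minimal length in its conjugacy class, and its
conjugates of the same length are straight.}

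We write $w \to w'$ if $w'$ is obtained from $w$ by a sequence of steps
$v \mapsto s v s$ with $s \in S$ and $\ell(s v s) \le \ell(v)$. We write
$w \approx w'$ if moreover $\ell(w)=\ell(w')$. By the exchange condition,

(b) {\it if $\ell(s w s)=\ell(w)$ and $s w s \neq w$, then
$\{w, s w s\}=\{s y, y s\}$ for some $y$ with $\ell(y)=\ell(w)-1$.}

A {\it standard triple} $(K, u, x)$ consists of a spherical subset $K$, an
element $u \in W_K$ and a straight element $x$ that permutes
$\{\alpha_s; s \in K\}$. For such a triple, $x \in {}^K W$ and
$\ell(u x)=\ell(u)+\ell(x)$.

\begin{prop}\label{normal}
For every $w \in W$ there is a standard triple $(K, u, x)$ with $w \to u x$.
\end{prop}

This normal form goes back to He and Nie \cite{HN} for affine Weyl groups and
to Marquis \cite{Ma1}, \cite{Ma3} in general. The Appendix proves the version
stated here.

By \cite[Theorem A]{Ma3}, for every $w$ there is an element $w'$ of minimal
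length in the conjugacy class of $w$ with $w \to w'$. Together with Proposition
\ref{normal}, this shows that each $w \in W$ is in one of the following two
cases.

Case (I): {\it $w$ has minimal length in its conjugacy class, and
$w \approx u x$ for a standard triple $(K, u, x)$.}

Case (II): {\it $w \approx w_1$ and $\ell(s w_1 s)=\ell(w_1)-2$ for some
$w_1 \in W$ and $s \in S$.}

All inductions on $\ell(w)$ below follow this division.

\subsection{}\label{hecke}
Let $\cH$ be the Hecke algebra of $W$ over $\ZZ[\q^{\pm 1}]$, with standard
basis $(T_w)$ and quadratic relation $(T_s-\q)(T_s+1)=0$. The image $T_\cO$ of
$T_v$ in $\cH/[\cH, \cH]$ is the same for all elements $v$ of minimal length in
a conjugacy class $\cO$, and the $T_\cO$ form a basis of $\cH/[\cH, \cH]$
\cite[\S 1.1 and Theorem A]{HS}. The class polynomials are defined by
$T_w \equiv \sum_\cO f_{w, \cO} T_\cO$. The relations of $\cH$ give
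\begin{align*}
\tag{a} F_{w, b} &=F_{s w s, b} && \text{if } \ell(s w s)=\ell(w), \\
\tag{b} F_{w, b} &=(\q-1) F_{s w, b}+\q F_{s w s, b}
&& \text{if } \ell(s w s)=\ell(w)-2.
\end{align*}
If $w$ has minimal length in its conjugacy class, then $F_{w, b}$ is
$\q^{\ell(w)}$ for $[b]=[\dot w]$ and is $0$ otherwise. It follows that every
$F_{w, b}$ is a polynomial in $\q-1$ with nonnegative coefficients. The
character $T_w \mapsto \q^{\ell(w)}$ of $\cH$ shows that
\[\tag{c} \sum_{[b] \in B(G)} F_{w, b}=\q^{\ell(w)}.\]

\subsection{}\label{group}
Let $G$ be the group of $k$-points of the complete Kac--Moody group of Mathieu
and Rousseau. We use the following facts from \cite[\S 3]{Ro} and
\cite[Chapter 8]{Ma2}.

The group $G$ has a Tits system with Weyl group $W$ and Borel subgroup
$B=T \ltimes U$. The $q$-th power map of $k$ induces an automorphism $\s$ of
$G$. We choose representatives $\dot w$ fixed by $\s$. Each closed set of roots
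$\Psi \subseteq \Delta_+$ defines a closed subgroup scheme $U_\Psi$ of $U$ over
$\FF_q$. The roots of height at least $i$ define a normal subgroup $U_i$ of
$B$.

(a) As a scheme, $U_\Psi$ is the product of the root spaces
$\mathfrak g_\alpha$ for $\alpha \in \Psi$, compatibly with inclusions of
closed sets. In particular, $T U_\Psi$ and $U_\Psi$ are the inverse limits of
their images in the groups $B/U_i$. These images are connected algebraic groups,
and the transition maps are smooth and surjective.

(b) We have $B \cap \dot w B \dot w^{-1}=T U_{\Delta_+ \cap w \Delta_+}$. If
$w \Psi \subseteq \Delta_+$, then conjugation by $\dot w$ is an isomorphism of
group schemes $T U_\Psi \to T U_{w \Psi}$.

(c) For spherical $K$, we have $P_K:=B W_K B=L_K \ltimes R_K$. Here $L_K$ is a
connected reductive group with Weyl group $W_K$ and Borel subgroup
$B_K=B \cap L_K$, and $B=B_K \ltimes R_K$. If $x$ permutes
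$\{\alpha_s; s \in K\}$, then conjugation by $\dot x$ is an automorphism of the
algebraic group $L_K$ that preserves $B_K$.

\subsection{}\label{flag}
The points of $\cB=G/B$ are called {\it chambers}. Let $C$ be the base chamber.
Put $\delta(g C, g' C)=w$ if $g^{-1} g' \in B \dot w B$, and
$d=\ell \circ \delta$. The group $G$ is transitive on
$\cB(w)=\{(D, D'); \delta(D, D')=w\}$. The axioms of a Tits system give:

(a) If $\delta(D, D')=s \in S$ and $E$ is a chamber, then $\delta(D', E)$ is
$\delta(D, E)$ or $s \delta(D, E)$, and $\delta(E, D')$ is $\delta(E, D)$ or
$\delta(E, D) s$.

The sets $\cB_r=\{D; d(C, D) \le r\}$ are projective varieties defined over
$\FF_q$. They make $\cB$ an ind-variety on which $G$ acts, and $\s$ acts on it
as the Frobenius endomorphism. We also use the following standard properties;
see \cite{Mat1}, \cite{Mat2} and \cite[Chapter 8]{Ma2}.

(b) The set $\cB(w)$ is locally closed, with closure
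$\bigcup_{v \le w} \cB(v)$. For $s \in S$, each projection makes
$\cB(1) \cup \cB(s)$ a $\PP^1$-bundle over $\cB$. If
$\ell(w w')=\ell(w)+\ell(w')$, then $\cB(w) \times_\cB \cB(w') \to \cB(w w')$
is an isomorphism.

(c) Each $\lambda \in X^*$ defines a $G$-equivariant line bundle
$\cL_\lambda$ on $\cB$, additively in $\lambda$. It is ample on every $\cB_r$
if $\langle \lambda, \alpha_s^\vee \rangle>0$ for all $s$. We have
$\s^* \cL_\lambda \cong \cL_{q \lambda}$, and
$\pr_2^* \cL_\lambda \cong \pr_1^* \cL_{w \lambda}$ on $\cB(w)$.

(d) Let $G_r \subseteq G$ be the inverse image of $\cB_r$. Then $G_r/U_i$ is a
principal $B/U_i$-bundle over $\cB_r$. Given $r$ and $r'$, for large $i$ the
action of $G$ induces a morphism $G_r/U_i \times \cB_{r'} \to \cB_{r+r'}$.

We give $G_r$ the inverse limit of the Zariski topologies of the $G_r/U_i$, and
$G$ the direct limit topology. Left and right translations are homeomorphisms.
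The set $B \dot w B$ is irreducible, with closure
$\bigcup_{v \le w} B \dot v B$.

\subsection{}
For $b \in G$, the map $\theta=b \s: \cB \to \cB$ is a morphism and a
homeomorphism. It preserves $\delta$ and commutes with $\JJ_b$. We have
$$X_w(b)=\{D \in \cB; \delta(D, \theta D)=w\}.$$
This set is locally closed, and $X_{\le w}(b)=\bigcup_{v \le w} X_v(b)$ is
closed. Left multiplication by $g$ identifies $X_w(g^{-1} b \s(g))$ with
$X_w(b)$, compatibly with the twisted centralizers.

A subset of $\cB$ is {\it bounded} if it lies in some $\cB_r$. For a locally
closed subset $X$, we put $\dim X=\sup_r \dim (X \cap \cB_r)$. The {\it
top-dimensional components} of $X$ are its bounded irreducible closed subsets
of dimension $\dim X$. They form a set $\Top(X)$.

\section{The straight classes below an element}

For $w \in W$, let $\cS(w)$ be the finite set of conjugacy classes of straight
elements $y \le w$.

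\begin{lem}\label{shift}
(1) If $\ell(s w s)=\ell(w)$, then $\cS(w)=\cS(s w s)$.

(2) If $\ell(s w s)=\ell(w)-2$, then $\cS(w)=\cS(s w)$.
\end{lem}

\begin{proof}
Suppose that $v<s v$, and let $v * s$ be the larger of $v$ and $v s$. We claim
that $\cS(s v) \subseteq \cS(v * s)$. Let $y \le s v$ be straight. If
$y \le v$, there is nothing to prove. Otherwise $y=s y_1$ with $y_1 \le v$ and
$\ell(y_1)=\ell(y)-1$. Then $y_1 s$ is a conjugate of $y$ of length at most
$\ell(y)$, so it is straight by \S\ref{cox} (a). Since $y_1 s \le v * s$, the
claim follows.

Part (1) follows from \S\ref{cox} (b), the claim and its mirror image. For (2)
take $v=s w$. Then $v * s=v \le w$.
\end{proof}

The next proof uses the method of partial conjugation from \cite{He1}.

\begin{lem}\label{triple}
If $(K, u, x)$ is a standard triple, then $\cS(u x)=\cS(x)$.
\end{lem}

\begin{proof}
Since $x \le u x$, one inclusion is clear. The element $w_K x=x w_K$ is the
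largest one in $W_K x W_K$. So the set $A=\{v; v \le w_K x\}$ is stable under
left and right multiplication by $W_K$. Recall that the projection
$W \to {}^K W$ preserves the Bruhat order. Thus $v \le x$ for every
$v \in A \cap {}^K W$.

Let $y \le u x$ be straight. Define $u_i \in W_K$ and $y_i \in {}^K W$ by
$$y=u_0 y_0, \qquad y_i u_i=u_{i+1} y_{i+1}.$$
By induction and \S\ref{cox} (a), each $u_i y_i$ is a straight conjugate of $y$
in $A$, and $\ell(y_i u_i)=\ell(y_i)+\ell(u_i)$. Hence
$y_i \le u_{i+1} y_{i+1}$, and therefore $y_i \le y_{i+1} \le x$. So $y_i$ is
equal to a fixed element $z$ for all large $i$. For such $i$,
$$(u_i z)^n=u_i u_{i+1} \cdots u_{i+n-1} z^n.$$
This gives $n(\ell(u_i)+\ell(z)) \le \ell(w_K)+n \ell(z)$ for all $n$, so
$u_i=1$. Thus $z \le x$ is a straight conjugate of $y$.
\end{proof}

Let $*$ be the Demazure product. It is the associative product on $W$ for which
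$w * w'$ is the largest element of $\{v v'; v \le w, v' \le w'\}$.

\begin{prop}\label{max}
For every $w \in W$, there is a straight element $x$ with $\cS(w)=\cS(x)$. Its
class $\bx_w$ is the unique member of $\cS(w)$ of greatest length, and
$\ell(\bx_w)=\lim \ell(w^{*n})/n$.
\end{prop}

\begin{proof}
The existence of $x$ follows from Lemmas \ref{shift} and \ref{triple} by
induction on $\ell(w)$. The characterization of its class is then clear.

The limit $\Lambda(w)=\lim \ell(w^{*n})/n$ exists by subadditivity. The
identity $(s * v)^{*n}=s * (v * s)^{*(n-1)} * v$ shows that
$\Lambda(s * v)=\Lambda(v * s)$. So $\Lambda(w)=\Lambda(s w s)$ in the situation
of Lemma \ref{shift} (1), and $\Lambda(w)=\Lambda(s w)$ in that of Lemma
\ref{shift} (2). For a standard triple we have $(u x)^{*n} \in W_K x^n$, so
$\Lambda(u x)=\ell(x)$. The same induction gives $\Lambda(w)=\ell(\bx_w)$.
\end{proof}

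\section{The straight case}

\subsection{}
We need Lang's theorem for an endomorphism that need not preserve any subgroup
of finite codimension. Let $H=\varprojlim H^i$ be the limit of a sequence of
connected algebraic groups with smooth surjective transition maps. We call a
subgroup of $H$ {\it closed} if its image in each $H^i$ is closed and it is the
inverse limit of these images.

\begin{lem}\label{cosets}
A decreasing sequence of cosets of closed subgroups of $H$ has nonempty
intersection.
\end{lem}

\begin{proof}
Let $Z_1 \supseteq Z_2 \supseteq \cdots$ be the cosets. Their images in $H^i$
are closed, so they are eventually equal to a nonempty set $E^i$. Taking $n$
large for both $i$ and $i+1$, we see that $E^{i+1} \to E^i$ is surjective. So
$\varprojlim E^i$ is nonempty, and it is contained in every $Z_n$.
\end{proof}

\begin{lem}\label{lang}
Let $\varphi$ be an endomorphism of $H$. Suppose that for every $i$, the
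composition of $\varphi$ with $H \to H^i$ is induced by a homomorphism of
algebraic groups $H^j \to H^i$ with zero differential, for some $j \ge i$. Then
every $c \in H$ has the form $h \varphi(h)^{-1}$ with $h \in H$.
\end{lem}

\begin{proof}
Let $H$ act on $H^i$ on the right by $y \cdot h=h^{-1} y \varphi(h)$. This
action factors through $H^j$. Since $H^j \to H^i$ is smooth and $\varphi$ has
zero differential, every orbit map has surjective differential. So all orbits
are open, and the action is transitive because $H^i$ is connected.

The elements of $H$ that send the image of $c$ to $1 \in H^i$ therefore form a
coset of the stabilizer of $1$, which is a closed subgroup. These cosets
decrease with $i$. By Lemma \ref{cosets} they have a common element $h$, and
$h^{-1} c \varphi(h)=1$.
\end{proof}

\begin{cor}\label{torus}
The class $[\dot w]$ depends only on the conjugacy class of $w \in W$.
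\end{cor}

\begin{proof}
Lemma \ref{lang} for $T$ and $\Ad(\dot w) \circ \s$ shows that
$T \dot w \subseteq [\dot w]$. If $w'=v w v^{-1}$, then
$\dot v^{-1} \dot w' \s(\dot v) \in T \dot w$.
\end{proof}

For loop groups, the following is the key property of the fundamental alcoves
of \cite{GHKR2}; see also \cite[\S 3]{He2}.

\begin{prop}\label{single}
If $x$ is straight, then $B \dot x B=\{h^{-1} \dot x \s(h); h \in B\}$.
\end{prop}

\begin{proof}
Let $g \in B \dot x B$. For $n \in \ZZ$, put $C_n=\dot x^n C$ and
$D_n=(g \s)^n C$. Then $\delta(D_n, D_{n+1})=x$. Since $x$ is straight,
$\delta(D_m, D_n)=x^{n-m}=\delta(C_m, C_n)$ for $m \le n$.

For $n \ge 0$, some $h_n \in G$ sends $(C_{-n}, C_n)$ to $(D_{-n}, D_n)$. By
\S\ref{flag} (b), it sends $C_i$ to $D_i$ whenever $|i| \le n$. In particular
$h_n \in B$. The elements with this property form a coset of
$\bigcap_{|i| \le n} \dot x^i B \dot x^{-i}$, which is a closed subgroup of $B$
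by \S\ref{group} (a) and (b). By Lemma \ref{cosets}, there is $h \in B$ with
$h C_i=D_i$ for all $i \in \ZZ$.

Replace $g$ by $h^{-1} g \s(h)$. Since $\s C_i=C_i$, we now have
$g C_i=C_{i+1}$ for all $i$. Thus $g=c \dot x$, where $c$ lies in
$$H=\bigcap_{i \in \ZZ} \dot x^i B \dot x^{-i}=T U_\Psi, \qquad
\Psi=\bigcap_{i \in \ZZ} x^i \Delta_+.$$
As $x \Psi=\Psi$, conjugation by $\dot x$ is an automorphism of the group
scheme $H$. So Lemma \ref{lang} applies to $\varphi=\Ad(\dot x) \circ \s$. It
gives $h' \in H$ with $g=h' \varphi(h')^{-1} \dot x=h' \dot x \s(h')^{-1}$.
\end{proof}

\subsection{}
The next argument retracts the building from the end of a combinatorial axis.
For affine buildings, retractions from infinity were applied to these varieties
in \cite{GHKR1}.

\begin{prop}\label{retract}
Suppose that $x$ is straight and that $X_x(b)$ and $X_w(b)$ are nonempty. Then
$v^{-1} x v \le w$ for some $v \in W$.
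\end{prop}

\begin{proof}
Let $\theta=b \s$, choose $D_0 \in X_x(b)$ and put $D_n=\theta^n D_0$. For a
chamber $E$, set $\rho_n(E)=x^n \delta(D_n, E)$. We claim that $\rho_n(E)$ is
constant for large $n$.

This is clear if $x=1$. Otherwise, join each $D_n$ to $D_{n+1}$ by a minimal
gallery. We obtain chambers $Q_0=D_0, Q_1, Q_2, \dots$ with
$\delta(Q_{j-1}, Q_j)=s_j \in S$. Since $x$ is straight, $d(Q_0, Q_j)=j$. The
sequence $j-d(Q_j, E)$ is nondecreasing and is bounded above by $d(Q_0, E)$. So
it is eventually constant. For large $j$ we thus have
$\delta(Q_j, E) \neq \delta(Q_{j-1}, E)$, and hence
$\delta(Q_j, E)=s_j \delta(Q_{j-1}, E)$ by \S\ref{flag} (a). Therefore
$s_1 \cdots s_j \delta(Q_j, E)$ is eventually constant, which proves the claim.

Let $\rho(E)$ be the eventual value of $\rho_n(E)$. From
$\rho_{n+1}(\theta E)=x \rho_n(E)$ we get $\rho(\theta E)=x \rho(E)$. Applying
\S\ref{flag} (a) along a minimal gallery from $E$ to $E'$, we get
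$\rho(E)^{-1} \rho(E') \le \delta(E, E')$. Now take $E \in X_w(b)$,
$E'=\theta E$ and $v=\rho(E)$.
\end{proof}

\begin{cor}\label{inj}
Let $x$ be straight. If $X_w(\dot x) \neq \emptyset$, then
$\ell(w) \ge \ell(x)$. If $y$ is straight and $[\dot y]=[\dot x]$, then $y$ is
conjugate to $x$.
\end{cor}

\begin{proof}
We have $C \in X_x(\dot x)$. So the first statement follows from Proposition
\ref{retract} and \S\ref{cox} (a). In the second, it gives $\ell(x)=\ell(y)$ by
symmetry. The inequality $v^{-1} x v \le y$ is then an equality.
\end{proof}

\subsection{}
We now compare line bundles along $\theta$, as Deligne and Lusztig do in
\cite[\S 9]{DL}. No lower bound on $q$ is needed.

\begin{prop}\label{discrete}
If $x$ is straight, then $X_x(\dot x) \cap \cB_r$ is finite for every $r$.
\end{prop}

\begin{proof}
By Corollary \ref{inj}, $X_x(\dot x)=X_{\le x}(\dot x)$. So
$X_x(\dot x) \cap \cB_r$ is projective. If it is infinite, it contains a
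complete irreducible curve $Z$. Define a homomorphism $\gamma: X^* \to \ZZ$ by
$\gamma(\lambda)=\deg (\cL_\lambda|_Z)$. It is nonzero because some
$\cL_\lambda$ is ample.

Let $\theta=\dot x \s$. By \S\ref{flag} (c),
$\theta^* \cL_\lambda \cong \cL_{q \lambda}$. On the other hand,
$D \mapsto (D, \theta D)$ maps $Z$ into $\cB(x)$, so
$\theta^* \cL_\lambda|_Z \cong \cL_{x \lambda}|_Z$. Hence
$\gamma(x \lambda)=q \gamma(\lambda)$ for all $\lambda \in X^*$. It follows that
$$\gamma(\lambda)=q^n \gamma(x^{-n} \lambda) \in q^n \ZZ
\quad \text{ for all } n \ge 0.$$
So $\gamma=0$, a contradiction.
\end{proof}

\section{Reduction to the straight case}

\subsection{}
We first treat standard triples.

\begin{prop}\label{base}
Let $(K, u, x)$ be a standard triple and $w=u x$.

(1) Every element of $B \dot w B$ has the form $p^{-1} \dot x \s(p)$ with
$p \in P_K$. In particular, $X_w(b) \neq \emptyset$ if and only if
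$[b]=[\dot x]$.

(2) If $[b]=[\dot x]$, then $\dim X_w(b)=\ell(u)$, and $\Top(X_w(b))$ is a
single $\JJ_b$-orbit.
\end{prop}

\begin{proof}
Let $\varphi=\Ad(\dot x) \circ \s$. By \S\ref{group} (c), it is an endomorphism
of $L_K$ with zero differential that preserves $B_K$.

(1) An element $g \in B \dot w B$ can be written as $n_1 l \dot x n_2$ with
$n_1, n_2 \in R_K$ and $l \in L_K$. By Lemma \ref{lang},
$l=m \varphi(m)^{-1}$ for some $m \in L_K$. Then
$m^{-1} g \s(m) \in R_K \dot x R_K \subseteq B \dot x B$, and Proposition
\ref{single} applies.

(2) We may take $b=\dot x$. If $h C \in X_w(b)$, then $h \in \JJ_b P_K$ by (1).
Hence
$$X_w(b)=\bigcup_{j \in \JJ_b} j Y, \qquad Y=X_w(b) \cap P_K/B.$$
Any two of the closed sets $j P_K/B$ are equal or disjoint. Each has diameter
$\ell(w_K)$ and contains the point $j C$ of $X_x(b)$. By Proposition
\ref{discrete}, only finitely many of them meet a given $\cB_r$. So it suffices
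to show that $Y$ has pure dimension $\ell(u)$ and that the subgroup
$L_K^\varphi$ of $\JJ_b$ permutes its irreducible components transitively.

Under $P_K/B=L_K/B_K$, we have $Y=\tilde Y/B_K$, where
$$\tilde Y=\{l \in L_K; l^{-1} \varphi(l) \in B_K \dot u B_K\}.$$
The map $l \mapsto l^{-1} \varphi(l)$ is \'etale and surjective, and its fibers
are the $L_K^\varphi$-orbits. The variety $B_K \dot u B_K$ is smooth and
irreducible. So $\tilde Y$ is smooth of pure dimension $\ell(u)+\dim B_K$. Any
two of its components have dense open images, and hence meet a common fiber.
Thus $L_K^\varphi$ permutes them transitively.
\end{proof}

\subsection{}
The following is the reduction of Deligne and Lusztig
\cite[proof of Theorem 1.6]{DL}. It was adapted to affine flag varieties in
\cite{GH} and is used for $b=1$ in \cite{HS}. We write out the proof because we
need to know how far the maps move a chamber.

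\begin{lem}\label{red}
Let $w \in W$, $s \in S$ and $b \in G$.

(1) If $\ell(s w s)=\ell(w)$, then there is a homeomorphism
$X_w(b) \to X_{s w s}(b)$.

(2) If $\ell(s w s)=\ell(w)-2$, then $X_w(b)=X' \sqcup X''$ with $X'$ closed
and $\JJ_b$-stable, and there are surjections $X' \to X_{s w s}(b)$ and
$X'' \to X_{s w}(b)$. Each identifies its source with an open subset of a
$\PP^1$-bundle over its target.

All these maps are $\JJ_b$-equivariant and move each chamber by a distance at
most $1$.
\end{lem}

\begin{proof}
Let $\theta=b \s$. We use \S\ref{flag} (b) throughout.

(1) By \S\ref{cox} (b), it suffices to compare $X_{s y}(b)$ and $X_{y s}(b)$,
where $s y>y$ and $y s>y$. Send $D \in X_{s y}(b)$ to the chamber $D_1$ with
$\delta(D, D_1)=s$ and $\delta(D_1, \theta D)=y$. Send $E \in X_{y s}(b)$ to the
chamber $E_1$ with $\delta(E, E_1)=y$ and $\delta(E_1, \theta E)=s$. This
defines morphisms $X_{s y}(b) \to X_{y s}(b)$ and $X_{y s}(b) \to X_{s y}(b)$.
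Both compositions are $\theta$, which is a homeomorphism. So the first morphism
is a homeomorphism.

(2) For $D \in X_w(b)$ there are unique chambers $D_1$ and $D_2$ with
$$\delta(D, D_1)=s, \qquad \delta(D_1, D_2)=s w s, \qquad
\delta(D_2, \theta D)=s.$$
Let $X'$ be the locus where $D_2=\theta D_1$, and let $X''$ be its complement.
Both maps are $D \mapsto D_1$.

On $X'$ we have $D_1 \in X_{s w s}(b)$. Given such a $D_1$, the chamber $D$ is
subject only to $\delta(D, D_1)=s$. On $X''$ we have
$\delta(D_2, \theta D_1)=s$, so $D_1 \in X_{s w}(b)$. Given such a $D_1$, the
chamber $D_2$ is determined by the factorization $s w=(s w s) s$, and $D$ is
subject only to $\delta(D, D_1)=s$ and $\theta D \neq D_2$. So the fibers are
projective lines with one or two points removed.
\end{proof}

\begin{cor}\label{bounded}
For every $w \in W$ there is an integer $r$ with the following property. If
$D \in X_w(b)$, then there are a straight element $x \le w$ or a conjugate of
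such an element by cyclic shifts, still straight and denoted by $x$, and a
chamber $D' \in X_x(b)$ with $d(D, D') \le r$. In particular, the class of $x$
lies in $\cS(w)$ and $[b]=[\dot x]$.
\end{cor}

\begin{proof}
We argue by induction on $\ell(w)$. By Lemma \ref{red} (1) and the proof of
Lemma \ref{shift} (1), we may replace $w$ by any $w' \approx w$. For a standard
triple, Proposition \ref{base} (1) gives $D'$ with $d(D, D') \le \ell(w_K)$. If
$\ell(s w s)=\ell(w)-2$, then $D$ is at distance $1$ from a point of
$X_{s w}(b)$ or $X_{s w s}(b)$ by Lemma \ref{red} (2), and both $s w$ and
$s w s$ are smaller than $w$. The equality $[b]=[\dot x]$ follows from
Proposition \ref{single}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The map in (1) is injective by Corollary \ref{inj}. Every $b$ lies in some
$B \dot w B$, and then $C \in X_w(b)$. So the map is surjective by Corollary
\ref{bounded}.

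We prove (2) by induction on $\ell(w)$, with the convention
$\dim \emptyset=\deg 0=-\infty$. By Lemma \ref{red} (1) and \S\ref{hecke} (a),
we may replace $w$ by any $w' \approx w$.

In Case (I), we may assume that $w=u x$. By Proposition \ref{base} (1),
$[\dot w]=[\dot x]$. So $F_{w, b}$ is $\q^{\ell(u)+\ell(x)}$ if $[b]=[\dot x]$
and is $0$ otherwise. The assertion is then Proposition \ref{base}.

In Case (II), we may assume that $\ell(s w s)=\ell(w)-2$. The two surjections
of Lemma \ref{red} (2) are open with irreducible fibers of dimension one.
Images and inverse images of bounded sets under them are bounded. Hence
$$\dim X'=\dim X_{s w s}(b)+1, \qquad \dim X''=\dim X_{s w}(b)+1,$$
and they induce $\JJ_b$-equivariant bijections on top-dimensional components.
Moreover, $\dim X_w(b)$ is the larger of $\dim X'$ and $\dim X''$. Taking
closures identifies $\Top(X_w(b))$ with the disjoint union of the sets
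$\Top(X)$, for those $X \in \{X', X''\}$ with $\dim X=\dim X_w(b)$.

The polynomials $F_{s w, b}$ and $F_{s w s, b}$ are zero or have positive
leading coefficients. So by \S\ref{hecke} (b), the degree and the leading
coefficient of $F_{w, b}$ obey the same recursion as the dimension and the
number of orbits. This finishes the induction. \qed

\section{The closure relations}

\subsection{}
By Theorem \ref{main} (1), we may regard $\cS(w)$ as a subset of $B(G)$.

\begin{lem}\label{mazur}
We have $X_{\le w}(b) \neq \emptyset$ if and only if $[b] \in \cS(w)$.
\end{lem}

\begin{proof}
If $[b]=[\dot y]$ with $y \le w$, then $X_y(b) \neq \emptyset$. Conversely, if
$X_v(b) \neq \emptyset$ with $v \le w$, then
$[b] \in \cS(v) \subseteq \cS(w)$ by Corollary \ref{bounded}.
\end{proof}

\begin{prop}\label{closed}
For every $w \in W$, the union $Z$ of the classes in $\cS(w)$ is closed in $G$.
\end{prop}

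\begin{proof}
Fix $r \ge 0$. We claim that there is $r'$ such that
$$Z \cap G_r=\{g \in G_r; X_{\le w}(g) \cap \cB_{r'} \neq \emptyset\}.$$
By Lemma \ref{mazur}, the right side is contained in the left side for any
$r'$.

The classes in $\cS(w)$ contain only finitely many straight elements $x$, since
their lengths are at most $\ell(w)$. For each of them choose
$E_x \in X_{\le w}(\dot x)$. Let $g \in Z \cap G_r$. Apply Corollary
\ref{bounded} to the chamber $C$, and then Proposition \ref{single}. We obtain
a straight element $x$ and $h \in G$ such that $h^{-1} g \s(h)=\dot x$ and
$d(C, h C)$ is bounded in terms of $r$. The class of $x$ lies in $\cS(w)$
because $g \in Z$. Then $h E_x \in X_{\le w}(g)$, and
$$d(C, h E_x) \le d(C, h C)+d(C, E_x).$$
This proves the claim.

For large $i$, the condition $\delta(E, g \s E) \le w$ defines a closed subset
of $G_r/U_i \times \cB_{r'}$ by \S\ref{flag} (b) and (d). Its image in
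$G_r/U_i$ is closed because $\cB_{r'}$ is projective. By the claim,
$Z \cap G_r$ is the inverse image of this closed set.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Part (1) is Lemma \ref{mazur}.

Let $x$ be straight. By Proposition \ref{closed}, the closure of $[\dot x]$ is
contained in the union of the classes in $\cS(x)$. This closure is stable under
$\s$-conjugation. By Proposition \ref{single} it contains the closure of
$B \dot x B$, and hence contains $\dot y$ for every $y \le x$. This proves (2).

For (3), put $[b_w]=[\bx_w]$, with $\bx_w$ as in Proposition \ref{max}. That
proposition gives the formula for $\ell(b_w)$. We have $\bx_{u x}=\bx_x$ for a
standard triple, and $\bx_w=\bx_{s w s}$ or $\bx_w=\bx_{s w}$ in the two
situations of Lemma \ref{shift}. By \S\ref{hecke} (a) and (b), induction gives
$\deg F_{w, b_w} \ge \ell(w)$. All nonzero $F_{w, b}$ have positive integers as
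leading coefficients. So \S\ref{hecke} (c) shows that
$\deg F_{w, b_w}=\ell(w)$, and that $\deg F_{w, b}<\ell(w)$ for
$[b] \neq [b_w]$. The statement on dimensions now follows from Theorem
\ref{main}. In particular $[b_w]$ meets $B \dot w B$.

Every class meeting $B \dot w B$ lies in $\cS(w)$, and hence in the closure of
$[b_w]$ by (2) and Proposition \ref{max}. The other classes $\by \in \cS(w)$
have $\ell(\by)<\ell(b_w)$, so their closures are disjoint from $[b_w]$. This
gives the uniqueness. It also shows that $[b_w] \cap B \dot w B$ is obtained
from $B \dot w B$ by removing finitely many closed sets. It is therefore open,
and it is dense because $B \dot w B$ is irreducible. \qed

\begin{example}\label{ex1}
Let $S=\{s_1, s_2, s_3\}$, with $s_i s_j$ of infinite order for $i \neq j$.
Take $w=s_1 s_2 s_3 s_2 s_1$. Two applications of \S\ref{hecke} (b) give
$$T_w \equiv (\q-1) T_{s_2 s_3 s_2 s_1}+\q(\q-1) T_{s_3 s_2}+\q^2 T_{s_3}.$$
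So exactly three classes meet $B \dot w B$. They correspond to the straight
elements $s_2 s_3 s_2 s_1$, $s_3 s_2$ and $1$, and $X_w(b)$ has dimension $1$,
$2$ and $3$ respectively. The classes of $s_1 s_2$, $s_1 s_3$, $s_1 s_2 s_3$
and $s_3 s_2 s_1$ meet the closure of $B \dot w B$ but not $B \dot w B$ itself.
\end{example}

\begin{example}\label{ex2}
Let $S=\{s_1, s_2\}$, with both off-diagonal entries of the Cartan matrix equal
to $-m$, where $m \ge 3$. Take $x=s_1 s_2$ and $b=\dot x$. The set $\Psi$ in
the proof of Proposition \ref{single} consists of the positive imaginary roots.
Let $\alpha=\alpha_{s_1}+\alpha_{s_2}$. The roots $x^n \alpha$ are distinct and
have multiplicity one. None of them is a sum of two or more roots in $\Psi$,
since $\alpha$ has the least height in $\Psi$.

Put $\Psi'=\Psi \smallsetminus \{x^n \alpha; n \in \ZZ\}$. Then
$U_\Psi/U_{\Psi'} \cong \prod_{n \in \ZZ} \mathfrak g_{x^n \alpha}$, and
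$\varphi=\Ad(\dot x) \circ \s$ maps each factor bijectively to the next. So the
fixed points of $\varphi$ in this quotient project bijectively onto
$\mathfrak g_\alpha \cong k$. They lift to fixed points in $U_\Psi$, by Lemma
\ref{lang} applied to $U_{\Psi'}$. Thus $\JJ_b \cap B$ has infinite image in
the algebraic group $B/U_3$. For a loop group, the corresponding images are
always finite.
\end{example}

\appendix

\section{The normal form for cyclic shifts}

We prove Proposition \ref{normal} by a variant of the geodesic method of
\cite{HN} and \cite{Ma1}.

\subsection{}
Let $\mathfrak D$ be the Davis complex of $(W, S)$, with its CAT(0) metric
$|\cdot, \cdot|$ and its compact fundamental chamber $\fc$. The fixed sets of
the reflections are the {\it walls}. We use the following facts; see
\cite{Da} and \cite[\S 3]{No}.

The family of walls is locally finite. Each wall has two open sides, which are
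convex and have convex closures. A geodesic that meets a wall in two points is
contained in it. The chamber $\fc$ is the intersection of the closed sides
containing it of the walls of the simple reflections. The stabilizer of a point
of $\fc$ is $W_K$ for a spherical subset $K$. The wall of a reflection $t$
separates $\fc$ from $w \fc$ if and only if $t w<w$, and there are $\ell(w)$
such walls.

\subsection{}
The set $\{w'; w \to w'\}$ is finite. Choose an element $w'$ of it and a point
$p \in \fc$ with $|p, w' p|$ as small as possible, and replace $w$ by $w'$. If
$w p=p$, then $w$ lies in a finite subgroup $W_K$ and we take $x=1$. So assume
that $w p \neq p$. Choose an interior point $z$ of the segment $[p, w p]$ so
close to $p$ that every wall meeting $[p, z]$ contains $p$.

We may assume that $z \in \fc$. Indeed, suppose that the wall of some $s \in S$
has $z$ on its open side opposite to $\fc$. This wall meets $[p, z]$, so
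$s p=p$. By convexity, $w p$ lies on the same open side as $z$. Hence $s w<w$
and $w \to s w s$. Replacing $(w, z)$ by $(s w s, s z)$ preserves all our
assumptions. It lowers by one the number of walls that have $z$ on their open
side opposite to $\fc$. So after finitely many steps $z \in \fc$.

By the choice of $w$ and $p$,
$$|p, w p| \le |z, w z| \le |z, w p|+|w p, w z|=|p, w p|.$$
So the path from $z$ through $w p$ to $w z$ is a geodesic. It follows that
$A=\bigcup_{n \in \ZZ} w^n [p, w p]$ is a local geodesic, and hence a geodesic
line, along which $w$ translates. Every wall through $z$ contains $p$, and so
contains $A$. Thus the stabilizer $W_K$ of $z$ is generated by the reflections
whose walls contain $A$, and $w$ normalizes it.

Write $w=u x$ with $u \in W_K$ and $x \in {}^K W$. Then $x^{-1}$ preserves the
set of positive roots of $W_K$, so $x$ permutes $\{\alpha_s; s \in K\}$. In
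particular, no wall containing $A$ separates $\fc$ from $x^n \fc$. The element
$x$ acts on $A$ as $w$ does. Any other wall meets $A$ in at most one point and
contains none of the points $x^i z$. It separates $\fc$ from $x^n \fc$ exactly
when it meets $[z, x^n z]$. Counting these walls gives $\ell(x^n)=n \ell(x)$.
So $(K, u, x)$ is a standard triple. \qed

\begin{thebibliography}{GHKR2}

\bibitem[Da]{Da} M. W. Davis, \emph{The geometry and topology of Coxeter
groups}, Princeton University Press, 2008.

\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive
groups over finite fields}, Ann. of Math. 103 (1976).

\bibitem[GHKR1]{GHKR1} U. G\"ortz, T. Haines, R. Kottwitz and D. Reuman,
\emph{Dimensions of some affine Deligne--Lusztig varieties}, Ann. Sci. \'Ec.
Norm. Sup\'er. 39 (2006).

\bibitem[GHKR2]{GHKR2} U. G\"ortz, T. Haines, R. Kottwitz and D. Reuman,
\emph{Affine Deligne--Lusztig varieties in affine flag varieties}, Compos.
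Math. 146 (2010).

\bibitem[GH]{GH} U. G\"ortz and X. He, \emph{Dimensions of affine
Deligne--Lusztig varieties in affine flag varieties}, Doc. Math. 15 (2010).

\bibitem[He1]{He1} X. He, \emph{Minimal length elements in some double cosets
of Coxeter groups}, Adv. Math. 215 (2007).

\bibitem[He2]{He2} X. He, \emph{Geometric and homological properties of affine
Deligne--Lusztig varieties}, Ann. of Math. 179 (2014).

\bibitem[He3]{He3} X. He, \emph{Kottwitz--Rapoport conjecture on unions of
affine Deligne--Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem[He4]{He4} X. He, \emph{Affine Deligne--Lusztig varieties associated
with generic Newton points}, preprint, 2021.

\bibitem[HN]{HN} X. He and S. Nie, \emph{Minimal length elements of extended
affine Weyl groups}, Compos. Math. 150 (2014).

\bibitem[HS]{HS} X. He and F. Schremmer, \emph{Cocenter of Hecke algebras of
Kac--Moody groups}, arXiv:2609.12385.

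\bibitem[HZZ]{HZZ} X. He, R. Zhou and Y. Zhu, \emph{Stabilizers of irreducible
components of affine Deligne--Lusztig varieties}, preprint, 2021.

\bibitem[Ko1]{Ko1} R. Kottwitz, \emph{Isocrystals with additional structure},
Compos. Math. 56 (1985).

\bibitem[Ko2]{Ko2} R. Kottwitz, \emph{Isocrystals with additional structure.
II}, Compos. Math. 109 (1997).

\bibitem[Ma1]{Ma1} T. Marquis, \emph{Conjugacy classes and straight elements in
Coxeter groups}, J. Algebra 407 (2014).

\bibitem[Ma2]{Ma2} T. Marquis, \emph{An introduction to Kac--Moody groups over
fields}, European Mathematical Society, 2018.

\bibitem[Ma3]{Ma3} T. Marquis, \emph{Cyclically reduced elements in Coxeter
groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

\bibitem[Mat1]{Mat1} O. Mathieu, \emph{Formules de caract\`eres pour les
alg\`ebres de Kac--Moody g\'en\'erales}, Ast\'erisque 159--160 (1988).

\bibitem[Mat2]{Mat2} O. Mathieu, \emph{Construction d'un groupe de Kac--Moody
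et applications}, Compos. Math. 69 (1989).

\bibitem[No]{No} G. A. Noskov, \emph{Asymptotic behavior of word metrics on
Coxeter groups}, Doc. Math. 16 (2011).

\bibitem[RR]{RR} M. Rapoport and M. Richartz, \emph{On the classification and
specialization of $F$-isocrystals with additional structure}, Compos. Math. 103
(1996).

\bibitem[Ro]{Ro} G. Rousseau, \emph{Groupes de Kac--Moody d\'eploy\'es sur un
corps local, II. Masures ordonn\'ees}, Bull. Soc. Math. France 144 (2016).

\bibitem[Vi1]{Vi1} E. Viehmann, \emph{Newton strata in the loop group of a
reductive group}, Amer. J. Math. 135 (2013).

\bibitem[Vi2]{Vi2} E. Viehmann, \emph{Truncations of level 1 of elements in the
loop group of a reductive group}, Ann. of Math. 179 (2014).

\end{thebibliography}

\end{document}
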